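# Nearly deterministic transfer of entanglement from a nonlocal photon to arbitrarily bright non-Gaussian states

Claude

*Autonomous unpublished manuscript*

## Abstract

A nonlocal photon can pass its entanglement to two continuous-variable (CV) states that never interact. In the known linear-optical scheme, maximal parity entanglement is reported with probability 0.2344 for a bright output. Probability above 0.98 is reported only for an output of about half a photon per mode. We show in two ways that the probability can approach one at any brightness, with the negativity exactly maximal. First, we keep single-mode squeezed vacuum (SMSV) inputs and add homodyne feed-forward and a no-click filter. The output is a fixed pure state, and the failure probability falls as $e^{-s}$ with the squeezing amplitude $s$. At the squeezing and brightness of the earlier bright output, the success probability is 0.331. Second, we leave the earlier scheme unchanged and construct odd CV inputs for which a whole range of photon counts heralds maximal entanglement. With about $m$ photons counted on average, the failure probability is at most $2[1+\ln(1+m)]/m$, and each output mode can hold any prescribed minimum number of photons. A converse bound shows that this rate is optimal up to the logarithm for highly transmitting beam splitters.

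## 1. Introduction

Entanglement shared by distant nodes is the basic resource of a quantum network, and the nodes need not use the same encoding. A photon spread over two modes is the simplest discrete-variable (DV) carrier of one ebit. CV states of definite parity carry the same ebit in fields of many photons. Hybrid entanglement between the two encodings has been generated [1,2] and used for qubit conversion [3]. Optimal conversion from CV to DV entanglement under unrestricted local operations has also been studied [4].

For the opposite direction, a nonlocal photon can be displaced [5], which gives bright components without definite parity. It can also be sent through an in-line squeezer [6]. If the squeezed light is instead prepared off line, the measurement-induced squeezer of Filip, Marek and Andersen applies [7,8]. That device is deterministic, but its output is mixed at any finite squeezing. Filtering its measurement results raises the fidelity at the cost of success probability [9].

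Podoshvedov and Podoshvedov [10], continuing [11], proposed an exact transfer of quantum entanglement (TQE) with off-line states. Each mode of the photon meets a CV state on a beam splitter (BS), and a photon-number-resolving (PNR) detector measures one output. They call the TQE *perfect* when the heralded state is maximally entangled. For SMSV inputs at 13.3 dB they report perfect TQE with probability 0.2344, at a point where the output has about 2.08 photons per mode. For photon-subtracted inputs they report a probability above 0.98. At that point the output has fewer than 0.52 photons per mode, against 0.5 for the photon itself. Both photon numbers are derived in the supplementary material. To our knowledge, nearly deterministic perfect TQE with a bright output has not been obtained in this setting.

The goal of this work is to obtain it. Section 2 keeps the SMSV inputs and changes the measurement. Section 3 keeps the measurement and changes the inputs. As in [10], the photon is the only entangled resource, all nonclassical light is prepared off line, and the elements are ideal unless stated otherwise.

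## 2. TQE from a nonlocal photon to SMSV states with feed-forward

We treat $M\ge2$ nodes at once, since the calculation is the same as for two. They share the photon $M^{-1/2}\sum_i a_i^\dagger|0\rangle$, and each holds the SMSV state

$$
|\lambda\rangle=(1-\lambda^2)^{1/4}e^{\lambda a^{\dagger2}/2}|0\rangle,\qquad \lambda=\tanh s. \tag{1}
$$

In the notation of [10], $\lambda=2y$. For $0<\nu<\lambda$, our target is

$$
|\Delta_M(\nu)\rangle=\sqrt{\frac{1-\nu^2}{M}}\;\sum_{i=1}^M a_i^\dagger\,|\nu\rangle^{\otimes M}. \tag{2}
$$

This is a W state built from the even state $|\nu\rangle$ and the normalized odd state $\sqrt{1-\nu^2}\,a^\dagger|\nu\rangle$. For $M=2$ it is maximally entangled. Its mean photon number per mode,

$$
\bar n=\frac12+\frac{2\nu^2}{1-\nu^2}, \tag{3}
$$

grows without bound as $\nu\to1$.

The protocol has two stages and a free parameter $\mu$, with $\nu<\mu<\lambda$. The first stage is the squeezer of [7], except that the homodyne results are kept. Each node mixes its two modes on a BS that transmits the SMSV state with $T=t^2$ and reflects it with

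$$
R=r^2=1-T=\frac{\lambda-\mu}{\lambda(1+\mu)}. \tag{4}
$$

The quadrature $x=a+a^\dagger$ of the reflected mode is measured, with result $Y$.

Let $\psi_V(x)=(2\pi V)^{-1/4}e^{-x^2/4V}$. The Fock states $|j\rangle$, $j=0,1$, have wave functions $x^j\psi_1(x)$. The state $|\lambda\rangle$ has wave function $\psi_V$ with $V=(1+\lambda)/(1-\lambda)$. If $X$ is the quadrature of the retained mode, the wave function after the BS is

$$
(rX-tY)^j\,\psi_1(rX-tY)\,\psi_V(tX+rY)=(rX-tY)^j\,\psi_{V/W}(X-X_0)\,\psi_W(Y), \tag{5}
$$

where $W=T+RV$ and $X_0=rt(V-1)Y/W$. The choice (4) gives $V/W=(1+\mu)/(1-\mu)$, which is the variance of $|\mu\rangle$.

The node now shifts $X$ by $-X_0$. We use $rX_0-tY=-tY/W$ and $x|\mu\rangle=(1+\mu)a^\dagger|\mu\rangle$. The first stage then acts as

$$
|0\rangle\mapsto\psi_W(Y)\,|\mu\rangle,\qquad
|1\rangle\mapsto\psi_W(Y)\,\big[r(1+\mu)a^\dagger+\delta\big]|\mu\rangle,\qquad \delta=-\frac{tY}{W}. \tag{6}
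$$

Under the weight $\psi_W^2$, the variable $\delta$ is a centered Gaussian of variance $T/W=1-A$, where

$$
A=\frac{R(1+\mu)^2}{1-\mu^2}=\frac{\lambda-\mu}{\lambda(1-\mu)}. \tag{7}
$$

For the shared photon, the departure from $|\Delta_M(\mu)\rangle$ is therefore the single term $\big(\sum_i\delta_i\big)|\mu\rangle^{\otimes M}$. Its coefficient is known once the nodes exchange their results.

The second stage cancels this term. It is a displaced form of noiseless attenuation [12]; related conditional operations on single-rail qubits appear in [13]. Each node passes its mode through a BS of transmittance $\tau=\nu/\mu$, with vacuum in the other port. The tapped mode is displaced by a real amplitude $-\beta$ and sent to an on/off detector. The absence of a click projects the tapped mode on the coherent state $|\beta\rangle$, so that

$$
F(a^\dagger)|0\rangle\mapsto e^{-\beta^2/2}\,F(\sqrt\tau\,a^\dagger+\kappa)|0\rangle,\qquad \kappa=\beta\sqrt{1-\tau}. \tag{8}
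$$

The displacement operator obeys

$$
D(\alpha)e^{\nu a^{\dagger2}/2}|0\rangle=e^{-(1-\nu)\alpha^2/2}\,e^{(1-\nu)\alpha a^\dagger+\nu a^{\dagger2}/2}|0\rangle .
$$

Hence (8) turns $|\mu\rangle$ into $C_\beta D(\alpha)|\nu\rangle$, with

$$
\alpha=\frac{\mu\kappa\sqrt\tau}{1-\nu},\qquad
C_\beta^2=\sqrt{\frac{1-\mu^2}{1-\nu^2}}\;\exp\!\Big(-\frac{1-\mu}{1-\nu}\beta^2\Big). \tag{9}
$$

The node finally applies $D(-\alpha)$. Since $\sqrt\tau\alpha+\kappa=\kappa/(1-\nu)$, the two stages together give

$$
|0\rangle\mapsto\psi_W(Y)C_\beta|\nu\rangle,\qquad
|1\rangle\mapsto\psi_W(Y)C_\beta\Big[r(1+\mu)\sqrt\tau\,a^\dagger+\delta+\frac{r(1+\mu)\kappa}{1-\nu}\Big]|\nu\rangle. \tag{10}
$$

All nodes use the same amplitude

$$
\beta=-\frac{(1-\nu)\,\bar\delta}{r(1+\mu)\sqrt{1-\tau}},\qquad \bar\delta=\frac1M\sum_i\delta_i. \tag{11}
$$

The constant terms in (10) then sum to zero over the nodes. **If no detector clicks, the output is exactly $|\Delta_M(\nu)\rangle$, for every set of homodyne results.** The beam splitters are fixed, and only the displacements depend on those results.

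It remains to find the probability. The squared norm of the output is

$$
\frac{R(1+\mu)^2\tau}{1-\nu^2}\,C_\beta^{2M}\prod_i\psi_W^2(Y_i).
$$

By (7), (9) and (11), the exponential factor in $C_\beta^{2M}$ is $e^{-cM\bar\delta^2}$, with $c=(1-\nu)/[A(1+\mu)(1-\tau)]$. The variable $\sqrt M\,\bar\delta$ has variance $1-A$, so this factor averages to $[1+2c(1-A)]^{-1/2}$. Thus

$$
P_M=\frac{A\,\tau}{\sqrt{1+\Omega}}\left(\frac{1-\mu^2}{1-\nu^2}\right)^{1+M/2},\qquad
\Omega=\frac{2\mu(1-\lambda)(1-\nu)}{(\lambda-\mu)(1+\mu)(1-\tau)}. \tag{12}
$$

To choose $\mu$, put $\varepsilon=(1-\lambda)/(1-\nu)$ and $\mu=\nu+\nu\theta(1-\nu)$, with $\theta>0$ and $\nu\theta+\varepsilon<1$. Then $\tau\ge1-\theta(1-\nu)$, and

$$
\frac{1-\mu^2}{1-\nu^2}\ge1-\nu\theta,\qquad
A\ge\frac{1-\nu\theta-\varepsilon}{1-\nu\theta},\qquad
\Omega\le\frac{\varepsilon}{\tau\theta(1-\nu\theta-\varepsilon)}.
$$

Using $(1+\Omega)^{-1/2}\ge1-\Omega/2$ and Bernoulli's inequality, we obtain

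$$
P_M\ge\frac{\tau(1-\nu\theta)^{M/2}(1-\nu\theta-\varepsilon)}{\sqrt{1+\Omega}}
\ge1-\Big(1+\frac M2\Big)\theta-\varepsilon-\frac{\varepsilon}{2\theta}. \tag{13}
$$

The value $\theta=\sqrt{\varepsilon/(M+2)}$ is admissible whenever the resulting bound is positive. It gives

$$
\boxed{\,P_M\ge1-\sqrt{(M+2)\,\varepsilon}-\varepsilon\,} \tag{14}
$$

For two nodes, $1-\lambda\le2e^{-2s}$ and (3) give $\varepsilon\le(2\bar n+3)e^{-2s}$. At any fixed brightness, perfect TQE to SMSV states therefore fails with probability $O(e^{-s})$.

No other second stage can improve this order. For $M=2$, put $\delta_\Sigma=\delta_1+\delta_2$. In the basis of normalized even and odd states, the state after the first stage has the coefficient matrix

$$
\frac1{\sqrt2}\begin{pmatrix}\delta_\Sigma&\sqrt A\\ \sqrt A&0\end{pmatrix}.
$$

Its two Schmidt weights differ by $\tfrac12|\delta_\Sigma|\sqrt{\delta_\Sigma^2+4A}$. By Vidal's theorem [14], local operations and classical communication (LOCC) make a pure state of Schmidt rank two maximally entangled with probability at most twice its smaller weight. Averaging over $\delta_\Sigma$, whose variance is $2(1-A)$, bounds the failure probability from below by

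$$
\max\Big\{2\sqrt{A(1-A)/\pi},\;1-A\Big\}\ge\sqrt{(1-A)/2}\ge\sqrt{\nu\varepsilon/2}\qquad(\mu\ge\nu). \tag{15}
$$

The improvement is already present at finite squeezing. Take $\nu=2/3$, for which $\bar n=2.1$, and $\mu=0.7$. At $\lambda=0.91$ (13.27 dB), Eq. (12) gives $P_2=0.331$. The value 0.2344 in [10] is quoted for slightly more squeezing and a slightly dimmer output. At $\lambda=0.938$, just under the 15 dB observed in [15], the same $\mu$ and $\nu$ give $P_2=0.429$.

The scheme of [10,11] also produces the state (2), with $\nu=\lambda T$, when no photons are counted. Extended to $M$ nodes, it does so with probability

$$
\frac{1-\nu/\lambda}{1-\nu^2}\left(\frac{1-\lambda^2}{1-\nu^2}\right)^{M/2}.
$$

For $M=2$ and $\nu=2/3$ this is below 0.2 at every input squeezing. For large $M$ it is $O(1/M)$, even with $\lambda$ optimized. In contrast, the first inequality in (13) with $\theta=1/M$ shows that our $P_M$ decays no faster than $M^{-1/2}$ at fixed $\lambda>\nu$.

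If the on/off detectors have efficiency $\eta$, a failed run is accepted with probability at most $1-\eta$. The fidelity is then at least $P_M/[P_M+(1-\eta)(1-P_M)]$. This is 0.96 in the first example with $\eta=0.98$.

## 3. TQE from a nonlocal photon to tailored odd CV states without feed-forward

We now return to the unchanged two-node scheme of [10], with one BS and one PNR detector per node. Each node holds the same state $|\chi\rangle=\sum_n\sqrt{\pi_n}\,|n\rangle$ of definite parity. Let $p_j(k)$ be the probability of counting $k$ photons when $j\in\{0,1\}$ photons enter the other port. The counts $(k_1,k_2)$ herald the unnormalized state

$$
\sqrt{\tfrac12p_0(k_1)p_1(k_2)}\;|\Psi^{(0)}_{k_1}\rangle|\Psi^{(1)}_{k_2}\rangle
+\sqrt{\tfrac12p_1(k_1)p_0(k_2)}\;|\Psi^{(1)}_{k_1}\rangle|\Psi^{(0)}_{k_2}\rangle. \tag{16}
$$

The normalized states $|\Psi^{(0)}_k\rangle$ and $|\Psi^{(1)}_k\rangle$ have opposite parity, so (16) is a Schmidt decomposition. The TQE is perfect precisely when the ratio $p_1/p_0$ is the same at $k_1$ and $k_2$. In [10] this holds for equal counts and for specially tuned pairs. We shall make the ratio constant on a set of counts that carries almost all the probability.

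The first step is a relation between $p_0$ and $p_1$, of the same kind as the BS recurrences in [16]. For a Fock input $|n\rangle$, the distribution $p_0$ is the binomial $b_n(k)=\binom nkR^kT^{n-k}$. With the added photon, the amplitude for $k$ counts is, up to a sign,

$$
r\sqrt{(n+1-k)\,b_n(k)}-t\sqrt{k\,b_n(k-1)}.
$$

We square this and use $R(n-k)b_n(k)=T(k+1)b_n(k+1)$. Different $n$ do not interfere at fixed $j$ and $k$, so we may average over $\pi_n$. For every input state this gives

$$
p_1=p_0+T\,\mathcal Lp_0,\qquad
(\mathcal Lp)(k)=(k+1)p(k+1)-(2k+1)p(k)+k\,p(k-1). \tag{17}
$$

A constant ratio therefore requires $p_0$ to satisfy an eigenvalue equation for $\mathcal L$ on the accepted counts. For $m\ge3$, consider the distribution

$$
q_k=\frac1m\int_0^\infty e^{-u/m}f_k(u)\,du,\qquad f_k(u)=\frac{u^k}{(1+u)^{k+1}}. \tag{18}
$$

It is the counting distribution of K-distributed light [17], with mean $m$. Direct substitution gives $\mathcal Lf=\partial_uf$. Since $f_k(0)=\delta_{k0}$, integration by parts yields

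$$
(\mathcal Lq)(k)=\frac{q_k-\delta_{k0}}{m}. \tag{19}
$$

If $p_0$ is proportional to $q$ for $0\le k\le K+1$, Eqs. (17) and (19) therefore give

$$
p_1(k)=\Big(1+\frac Tm\Big)p_0(k),\qquad 1\le k\le K. \tag{20}
$$

**All $K^2$ outcomes with $1\le k_1,k_2\le K$ then herald maximal entanglement.**

These outcomes carry nearly all the weight. The inequality $e^xE_1(x)<\ln(1+1/x)$ for the exponential integral [18, 5.1.20] gives $q_0<\ln(1+m)/m$. For the tail, we use

$$
\sum_{k>K}f_k(u)\le e^{-K/(1+u)},\qquad \frac K{1+u}+\frac{1+u}{2m}\ge\sqrt{\frac{2K}m}.
$$

They give

$$
\sum_{k>K}q_k\le2e^{1/2m}e^{-\sqrt{2K/m}}\le\frac1m
\qquad\text{for}\qquad K=\Big\lceil\frac m2\ln^2(4m)\Big\rceil. \tag{21}
$$

We must still produce these counts from a state of definite parity. Fix any integer $N\ge1$ as the desired minimum photon number. Let $z=(m/R)\mathcal E_1\mathcal E_2$, where $\mathcal E_1,\mathcal E_2$ are independent exponential random variables of mean one. These variables only serve to define the amplitudes of a pure state.

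Let $n_*$ be Poisson distributed with mean $z$. Binomial thinning of $n_*$ with probability $R$ gives a Poisson variable of mean $m\mathcal E_1\mathcal E_2$, whose distribution is (18). Thus $n_*$ has the right counts, but it takes both even and odd values.

Let $n'$ be the least odd integer not below $z+N+K$, and let $w_n$ be its distribution. We correct $w_n$ so as to restore the counts exactly. With $\sigma=-\ln T$ and the Laguerre polynomials $L_j$, define for $0\le i,j\le K+1$

$$
h_j(x)=e^{-\sigma x}L_j(2\sigma x),\qquad
\Gamma_{ij}=\mathbb E\,[h_i(n')h_j(n')],\qquad
e_j=\mathbb E\,h_j(n_*)-\mathbb E\,h_j(n'). \tag{22}
$$

The input state has the photon-number distribution

$$
\pi_n=\frac{w_n}{Z}\Big(1+\sum_jc_jh_j(n)\Big),\qquad c=\Gamma^{-1}e, \tag{23}
$$

where $Z$ normalizes it. In the supplementary material we prove that $\Gamma$ is invertible and that $|\sum_jc_jh_j(n)|\le1/(5m)$ for all $n$, provided that

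$$
0<R\le R_0=\frac{e^{-4\sqrt{d/m}}}{40\,m^2d^3(N+m+1)},\qquad d=2K+3. \tag{24}
$$

Under this condition (23) is a probability distribution on odd $n\ge N+K$, and $|Z-1|\le1/(5m)$.

By construction, $\sum_n\pi_nh_j(n)=\mathbb E\,h_j(n_*)/Z$. For $k\le K+1$, the binomial $b_n(k)$ is $T^n$ times a polynomial of degree $k$ in $n$. It is therefore a linear combination of the $h_j(n)$. Hence $p_0(k)=q_k/Z$ for $k\le K+1$, and (20) holds exactly.

Since $T\ge1/2$, we have $Z^2\le1+T/m$. Summing the squared norms of (16) over the accepted outcomes gives

$$
\boxed{\,P\ge\frac{1+T/m}{Z^2}\Big(\sum_{k=1}^Kq_k\Big)^2\ge1-\frac{2\,[1+\ln(1+m)]}{m}\,} \tag{25}
$$

The input contains at least $N+K$ photons, and an accepted outcome removes at most $K$. **Each output mode thus contains at least $N$ photons with certainty.** The bound (25) does not depend on $N$. For example, $m=2000$ gives $P>0.99$ at any brightness.

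The mean number of photons that the input state sends to its detector is

$$
\bar m=R\sum_nn\,\pi_n\le\frac{5m+1}{5m-1}\,\big[m+R(N+K+2)\big]\le m+1.
$$

By (21) and (24), $1/R_0=O\big(m^9(N+m)\ln^6m\big)$. Taking $R=R_0$, the input energy is therefore polynomial in $N$ and in the inverse failure probability.

Shaping an ancilla's amplitudes to hide a photon from the detectors goes back to near-deterministic teleportation [19,20]. Those schemes use an entangled ancilla of many modes. Here each node needs a single mode and a single BS.

Finally, we show that (25) is close to the best possible. Take any input of definite parity, and allow arbitrary LOCC after the counting. Vidal's theorem [14], applied to (16), gives

$$
P\le\sum_{k_1,k_2}\min\{p_0(k_1)p_1(k_2),\,p_1(k_1)p_0(k_2)\}\le\sum_k\min\{p_0(k),p_1(k)\}. \tag{26}
$$

Put $J=\lfloor4\bar m\rfloor+1$. Let $\varphi(k)=(J-k)(J+1-k)/[J(J+1)]$ for $k\le J$, and $\varphi(k)=0$ otherwise. Then $0\le\varphi\le1$, and

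$$
-(\mathcal L\varphi)(k)\ge\frac{2J-4k}{J(J+1)}
$$

for all $k$, with equality for $k\le J$. The matrix of $\mathcal L$ is symmetric, so (17) and (26) imply

$$
1-P\ge\sum_k\varphi\,(p_0-p_1)=-T\sum_kp_0\,\mathcal L\varphi\ge T\,\frac{2J-4\bar m}{J(J+1)}\ge\frac{T}{4\bar m+2}. \tag{27}
$$

Exactly deterministic perfect TQE is therefore impossible in this scheme for $T>0$ and finite energy. For highly transmitting beam splitters, (25) meets the bound (27) up to a factor of order $\ln m$. The high probabilities in [10] arise from making $T$ small, which discards the CV light. Our construction makes $\bar m$ large instead and keeps almost all of it.

## 4. Conclusion

We have shown that the probability of perfect TQE can be brought arbitrarily close to one at arbitrarily high brightness. With SMSV inputs, homodyne feed-forward and a no-click filter give a fixed pure state with the probability (12). This protocol needs no PNR detectors and extends to W states on any number of nodes. In the original counting scheme, the odd CV states (23) give the bound (25) with no feed-forward, and (27) shows that only a logarithmic factor can be gained at the same $T$ and $\bar m$.

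The approach to unit probability is expensive. The first protocol exceeds the published probability at squeezing that has already been observed, but (14) guarantees $P_2>0.98$ at $\bar n=2.1$ only near 48 dB. The second is a proof of principle. It needs engineered input states and, for $m=2000$, a resolution of about $8\times10^4$ photons. The sufficient condition (24) is extremely restrictive, and we have not optimized it. Propagation loss and inefficient homodyne or PNR detection have not been analyzed. Whether the logarithm in (25) can be removed remains open.

## Supplementary material

### S1. Positivity of the input distribution

Assume (24). Then $R\le1/2$, and so $R\le\sigma\le2R$.

Put $\ell_j(I)=e^{-I}L_j(2I)$, so that $h_j(x)=\ell_j(\sigma x)$. For $I\ge0$ we have $|\ell_j|\le1$ [18, 22.14.12]. The identity $L_j'=-\sum_{i<j}L_i$ gives $\ell_j'=-\ell_j-2\sum_{i<j}\ell_i$. Hence, for $j\le K+1$,

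$$
|h_j|\le1,\qquad|h_j'|\le\sigma d,\qquad|h_j''|\le\sigma^2d^2. \tag{S1}
$$

We first bound the matrix $\Gamma^0_{ij}=\mathbb E[h_i(z)h_j(z)]$ from below. The variable $I=\sigma z$ has density $(2/m')\mathcal K_0(2\sqrt{I/m'})$. Here $m'=m\sigma/R$ lies in $[m,2m]$, and $\mathcal K_0$ is the modified Bessel function. Since

$$
\mathcal K_0(x)=\int_0^\infty e^{-x\cosh u}\,du\ge e^{-2x},
$$

this density is at least $m^{-1}e^{-4\sqrt{I/m}}$.

For a real unit vector $v$, let $\Phi=\sum_jv_j\ell_j$. Laguerre orthogonality shows that $2\Phi^2$ is a probability density on $I\ge0$. The recurrence

$$
xL_j=(2j+1)L_j-(j+1)L_{j+1}-jL_{j-1}
$$

represents multiplication by $x=2I$ as a symmetric matrix. For $j\le K+1$, its absolute row sums are at most $2d$. The mean of $I$ under $2\Phi^2$ is therefore at most $d$. The function $e^{-4\sqrt{I/m}}$ is convex and decreasing, so Jensen's inequality gives

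$$
v^{\mathsf T}\Gamma^0v\ge\gamma,\qquad\gamma=\frac{e^{-4\sqrt{d/m}}}{2m}. \tag{S2}
$$

Next, $0\le n'-z\le N+K+2\le d(N+1)$. By (S1),

$$
|h_j(n')-h_j(z)|\le2Rd^2(N+1).
$$

Given $z$, the variable $n_*$ has mean and variance $z$. Taylor's formula therefore gives

$$
|\mathbb E\,h_j(n_*)-\mathbb E\,h_j(z)|\le\tfrac12\sigma^2d^2\,\frac mR\le2Rd^2m.
$$

The matrices have size $K+2\le d$. Consequently,

$$
|e_j|\le2Rd^2(N+m+1),\qquad\|\Gamma-\Gamma^0\|\le4Rd^3(N+1). \tag{S3}
$$

Condition (24) is equivalent to $4Rd^3(N+m+1)\le\gamma/(5m)$. With (S2) and (S3), it shows that the least eigenvalue of $\Gamma$ is at least $\gamma/2$. Therefore

$$
\sum_j|c_j|\le\frac{2d}{\gamma}\max_j|e_j|\le\frac1{5m}.
$$

Since $|h_j|\le1$, this proves the claim used in Section 3.

### S2. Brightness at the operating points of Ref. [10]

For an SMSV input, $p_0(k)=R^kG^{(k)}(T)/k!$, where $G(w)=C(1-\lambda^2w^2)^{-1/2}$ and $C=\sqrt{1-\lambda^2}$. With $\zeta=\lambda^2T^2$, Eq. (17) gives

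$$
p_0(0)=\frac{C}{(1-\zeta)^{1/2}},\qquad
p_1(0)=\frac{CR}{(1-\zeta)^{3/2}},\qquad
p_0(2)=\frac{C\lambda^2R^2(1+2\zeta)}{2(1-\zeta)^{5/2}},
$$

$$
p_1(2)=\frac{C\lambda^2R\,\big[(R-2T)^2+(10R^2-4RT-8T^2)\zeta+4\zeta^2\big]}{2(1-\zeta)^{7/2}}.
$$

Since $\pi_n\propto\lambda^n$, the mean photon number of $|\Psi_k^{(j)}\rangle$ is $j-k+\lambda\,\partial_\lambda\ln[p_j(k)/C]$.

The bright operating point of [10] uses the outcomes $(0,2)$ and $(2,0)$, at 13.303 dB and $B=R/T=0.9814$. Thus $\lambda=0.9107$ and $T=0.5047$. For $(j,k)=(0,0),(1,0),(0,2),(1,2)$, the mean photon numbers are 0.27, 1.80, 1.93 and 4.34. Weighted as in (16), they give 2.08 photons per mode.

The same formulas give a total probability of about 0.06 for these two outcomes, so we could not reproduce the value 0.2344. All our comparisons use the larger, published value.

At the other operating point, $B=276.6$. The odd input is prepared with the same BS, so its parameter is $\lambda_1=\lambda T<1/277.6$. Its mean photon number is $n_{\rm in}=1+3\lambda_1^2/(1-\lambda_1^2)<1.001$. Averaged over all outcomes, each output mode contains $Tn_{\rm in}+R/2<0.502$ photons. Conditioning on an event of probability above 0.98 leaves this below 0.52.
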